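\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathbf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\oW}{\overline W}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Sharp deviations of Poisson shot noise processes\\ with arbitrary memory, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact tail asymptotics of light-tailed Poisson shot noise processes, uniformly from the Gaussian scale to the scale of large deviations. The shots may change sign, need not converge, and are subject to no lattice or non-lattice condition. We deduce necessary and sufficient conditions for the sharp deviation and fluctuation formulas of Torrisi and Leonardi. We also obtain the exact asymptotics of the ruin probability of a risk process with delayed claims, with no assumption on the delay. In particular, the Cram\'er--Lundberg approximation holds for Hawkes arrivals if and only if the kernel has a finite first moment.
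\end{abstract}

\section{Introduction}

The object of this paper is the Poisson shot noise process
\begin{equation}\label{eq:PSN}
S_t:=\sum_{n\geq1}H(t-T_n,M_n)\mathbf 1_{(0,t]}(T_n),\qquad t\geq0.
\end{equation}
Here the $T_n$ are the points of a Poisson process of rate $\lambda>0$ on $(0,\infty)$. The marks $M_n$ are i.i.d.\ elements of a measurable space $\mathrm M$, independent of the $T_n$, and $H:[0,\infty)\times\mathrm M\to\R$ is measurable. We write $H_s:=H(s,M_1)$. In insurance, $H_s$ is the amount paid on a claim of age $s$ \cite{B,KM}. For a Poisson cluster process, such as a linear Hawkes process, it is the size of a cluster at age $s$.

Torrisi and Leonardi \cite{TL} studied non-negative shots for which $Z:=\sup_sH_s$ is light-tailed. Put
\[
\eta(\theta):=\lambda(\E[\e^{\theta Z}]-1),\qquad
\varphi(\theta):=\int_0^\infty\E[\e^{\theta H_s}-\e^{\theta Z}]\,\dd s,
\]
let $\eta^*$ be the Fenchel--Legendre transform of $\eta$, and let $\eta'(\theta_x)=x$. Using mod-$\phi$ convergence \cite{FMN}, they proved that, for non-lattice $Z$ and for $\theta_x>0$ in the interior of the domain of $\eta$,
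\begin{equation}\label{eq:TL}
\P(S_t\geq tx)\sim\frac{\exp(-t\eta^*(x)+\lambda\varphi(\theta_x))}{\theta_x\sqrt{2\pi t\eta''(\theta_x)}},
\end{equation}
provided that
\begin{equation}\label{eq:Lq}
\int_0^\infty(Z-H_s)\,\dd s\in L^q(\P)\quad\text{for every $q>1$.}
\end{equation}
They treated integer-valued shots under a stronger condition. Hawkes processes had been studied by Gao and Zhu \cite{GZ}, under a finite second moment of the kernel.

For the ruin probability $\psi(u)$ with delayed claims, Br\'emaud \cite{B} identified the exponential rate $w$. Under \eqref{eq:Lq} or its stronger lattice version, \cite[Proposition 5.1]{TL} places $\psi(u)$ between multiples of $u^{-1/2}\e^{-wu}$ and $\e^{-wu}$. Exact asymptotics are known for claims settled in a single delayed payment \cite{DZ}. For Hawkes arrivals, Palmowski, Pojer and Thonhauser \cite{PPT} proved two-sided bounds of order $\e^{-wu}$, and the convergence of $\e^{wu}\psi(u)$ for exponential kernels.

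Our contributions are the following.
$(i)$ We give the exact asymptotics of the tail of $S_t$ assuming only linear growth of the cumulant generating function and a non-degeneracy condition (Theorem \ref{thm:main}).
$(ii)$ In the setting of \cite{TL}, we decide for every $x>\lambda\E[Z]$ whether the tail has the order predicted by \eqref{eq:TL}. Condition \eqref{eq:Lq} turns out to be superfluous: the formula holds whenever its right-hand side is non-zero (Theorem \ref{thm:iff}). The fluctuation formulas are characterized too (Corollary \ref{cor:fluct}).
$(iii)$ We find the exact asymptotics of $\psi(u)$ for every settlement pattern (Theorem \ref{thm:ruin}).
We deal with leading terms only, and do not revisit the higher-order lattice expansions of \cite{GZ,TL}.

Mod-$\phi$ convergence to the compound Poisson law fails when $\varphi$ is infinite. We go back to the method of Bahadur and Ranga Rao \cite{BR}, which combines exponential tilting with a local limit theorem. For shots with a non-lattice limit, and away from the mean, Theorem \ref{thm:main} is of the type covered by the general criteria of Chaganty and Sethuraman \cite{CS}. The group $G$ below, and the periodic local limits attached to it, are adapted from Dolgopyat \cite{D} and Dolgopyat and Sarig \cite{DS}. Here they have to be combined with unbounded shots, a varying tilt and a discontinuous test function. The constant in Theorem \ref{thm:ruin} is of Pickands type, see \cite{DEH}.

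Section \ref{sec:prel} fixes the notation. Section \ref{sec:main} states the results on sharp deviations and fluctuations. Sections \ref{sec:cluster} and \ref{sec:ruin} treat cluster processes and ruin probabilities. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Compound Poisson laws and tilting}

A random variable is compound Poisson with (finite) jump measure $\rho$ if its characteristic function is $\exp\int(\e^{\im\xi v}-1)\rho(\dd v)$. The variable $S_t$ is of this form, with jump measure
\[
\nu_t:=\lambda\int_0^t\P(H_s\in\cdot)\,\dd s,\qquad\text{and}\qquad
\Lambda_t(\theta):=\log\E[\e^{\theta S_t}]=\lambda\int_0^t\E[\e^{\theta H_s}-1]\,\dd s.
\]
Let $\Lambda_t^*$ be the Fenchel--Legendre transform of $\Lambda_t$, and let $\E_{t,\theta}$ be the expectation under the density $\e^{\theta S_t-\Lambda_t(\theta)}$. Under this density $S_t$ has jump measure $\e^{\theta v}\nu_t(\dd v)$, and
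\begin{equation}\label{eq:tilt}
\P(S_t\geq y)=\e^{\Lambda_t(\theta)-\theta y}\,\E_{t,\theta}[\e^{-\theta(S_t-y)};\,S_t\geq y].
\end{equation}
We denote by $\Theta$ the interior of $\{\theta:\limsup_{t\to\infty}\Lambda_t(\theta)/t<\infty\}$.

Suppose for a moment that $H_s$ converges in law to some $Z\not\equiv0$. By uniform integrability, $\Lambda_t/t\to\eta$ locally uniformly on $\Theta$, with all derivatives. So if $\vartheta_t\to\vartheta\in\Theta$ and $y_t/t\to\eta'(\vartheta)$, the equation $\Lambda_t'(\theta_t)=y_t$ has a solution $\theta_t\to\vartheta$. Since $(\Lambda_t^*)''=1/\Lambda_t''$ at corresponding points, Taylor's formula gives
\begin{equation}\label{eq:leg}
\Lambda_t^*(y_t)=\vartheta_ty_t-\Lambda_t(\vartheta_t)+(1+o(1))\frac{(y_t-\Lambda_t'(\vartheta_t))^2}{2t\eta''(\vartheta)}.
\end{equation}

\subsection{The essential span}

Our non-degeneracy condition is
\begin{equation}\label{eq:N}
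\liminf_{t\to\infty}\nu_t(F)/t>0\quad\text{for some compact set }F\subset\R\setminus\{0\}.
\end{equation}
It holds, for instance, if $H_s$ converges in law to some $Z\not\equiv0$. Put $\nu_\infty:=\sup_t\nu_t$ and
\begin{equation}\label{eq:G}
G:=\Big\{\xi\in\R:\ \int_{[-K,K]}(1-\cos\xi v)\,\nu_\infty(\dd v)<\infty\ \text{ for all }K>0\Big\}.
\end{equation}
The functions $e_\xi(v):=\e^{\im\xi v}-1$ satisfy $|e_{\xi+\xi'}|\leq|e_\xi|+|e_{\xi'}|$, so $G$ is a group. By \eqref{eq:N} it contains no small $\xi\neq0$. Hence either $G=\{0\}$, and we set $d:=0$, or $G=(2\pi/d)\Z$ for some $d>0$. We call $d$ the \emph{essential span}.

For $d>0$, let $\{v\}\in[0,d)$ be the residue of $v$ modulo $d$. For $\theta\geq0$ define
\[
k_\theta(v):=\frac{\theta d}{1-\e^{-\theta d}}\,\e^{-\theta\{v\}}\ \text{ if }\theta d>0,\qquad k_\theta:\equiv1\ \text{ if }\theta d=0,\qquad
\Gamma_t(\theta,y):=\E_{t,\theta}[k_\theta(S_t-y)].
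\]
Then $\e^{-\theta d}\leq\Gamma_t\leq\e^{\theta d}$. If $\theta d>0$, the function $\Gamma_t(\theta,\cdot)$ is $d$-periodic, with Fourier series
\begin{equation}\label{eq:fourier}
\sum_{\zeta\in G}\frac{\theta}{\theta+\im\zeta}\,\e^{\Lambda_t(\theta+\im\zeta)-\Lambda_t(\theta)}\,\e^{-\im\zeta y}.
\end{equation}
If moreover the shots and $y$ lie in $d\Z$, then $\Gamma_t(\theta,y)=\theta d/(1-\e^{-\theta d})$, the usual lattice factor.

\subsection{Three classical tools}

Let $Q(X):=\sup_z\P(z\leq X\leq z+1)$, and let $\mathrm N$ be standard Gaussian.

Esseen's inequality \cite[Chapter 1]{P} states that $Q(X)\leq C\delta^{-1}\int_{-\delta}^\delta|\E[\e^{\im\xi X}]|\,\dd\xi$ for $0<\delta\leq1$.

The Berry--Esseen bound \cite{La} states that, if $X$ has jump measure $\rho$ and variance $\sigma^2$, the Kolmogorov distance between $X-\E[X]$ and $\sigma\mathrm N$ is at most $C\sigma^{-3}\int|v|^3\rho(\dd v)$.

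Mecke's formula \cite[Chapter 4]{LP} states that $\E\sum_{z\in\Pi}f(z,\Pi)=\int\E[f(z,\Pi+\delta_z)]\,\varrho(\dd z)$ for $f\geq0$ and a Poisson process $\Pi$ with intensity $\varrho$.

\section{Sharp deviations and fluctuations}\label{sec:main}

\subsection{A uniform estimate for general shots}

Set $\mathcal M(z):=\e^{z^2/2}\P(\mathrm N>z)$, so that $\mathcal M(z)\sim1/(z\sqrt{2\pi})$ as $z\to\infty$.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:N}, and write $y:=\Lambda_t'(\theta)$ and $\sigma^2:=\Lambda_t''(\theta)$. As $t\to\infty$:\\
$(i)$ Uniformly for $\theta$ in compact subsets of $\Theta\cap[0,\infty)$,
\[
\P(S_t\geq y)=\e^{-\Lambda_t^*(y)}\,\mathcal M(\theta\sigma)\,\Gamma_t(\theta,y)\,(1+o(1)).
\]
$(ii)$ If $d>0$ and the shots take values in $d\Z$, then, uniformly for $\theta$ in compact subsets of $\Theta$ with $y\in d\Z$,
\[
\P(S_t=y)=\frac{d\,\e^{-\Lambda_t^*(y)}}{\sigma\sqrt{2\pi}}(1+o(1)).
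\]
\end{Theorem}

Lower tails are obtained by replacing $H$ with $-H$.

\subsection{Sharp deviations at scales $O(t)$}

We now take the setting of \cite{TL}, without \eqref{eq:Lq}:
\begin{equation}\label{eq:dom}
0\leq H_s\leq Z\ \text{ for all }s,\qquad Z\not\equiv0,\qquad a:=\sup\{\theta:\E[\e^{\theta Z}]<\infty\}>0.
\end{equation}
Let $\varphi_t$ be defined as $\varphi$, with the integral restricted to $[0,t]$, so that $\Lambda_t=t\eta+\lambda\varphi_t$. For $x>0$ let $\theta_x$ be the unique maximizer of $\theta x-\eta(\theta)$. Derivatives at $\theta=a$ are taken from the left. We call $x$ \emph{regular} if
\[
\eta'(\theta_x)=x,\qquad\eta''(\theta_x)<\infty,\qquad|\varphi(\theta_x)|<\infty.
\]
The first two conditions are automatic in the range $x<\lambda\E[Z\e^{aZ}]$ considered in \cite{TL}.

\begin{Theorem}\label{thm:iff}
Assume \eqref{eq:dom}. As $t\to\infty$:\\
$(i)$ If $x>\lambda\E[Z]$ is regular, then \eqref{eq:N} holds and
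\[
\P(S_t\geq tx)\sim\Gamma_t(\theta_x,tx)\,\frac{\exp(-t\eta^*(x)+\lambda\varphi(\theta_x))}{\theta_x\sqrt{2\pi t\eta''(\theta_x)}}.
\]
If $Z$ is carried by no lattice $h\Z$, then $d=0$ and $\Gamma_t\equiv1$. If the shots are integer-valued and the support of $Z$ generates $\Z$, then $d=1$.\\
$(ii)$ If $x>\lambda\E[Z]$ is not regular, then $\P(S_t\geq tx)=o(t^{-1/2}\e^{-t\eta^*(x)})$.\\
$(iii)$ Let $x\neq\lambda\E[Z]$ be regular. If the shots are integer-valued and the support of $Z$ generates $\Z$, then, for $tx\in\mathbb N$,
\[
\P(S_t=tx)\sim\frac{\exp(-t\eta^*(x)+\lambda\varphi(\theta_x))}{\sqrt{2\pi t\eta''(\theta_x)}}.
\]
\end{Theorem}

By H\"older's inequality, \eqref{eq:Lq} makes $\varphi$ finite on $(-\infty,a)$. So this theorem contains \cite[Theorem 3.1]{TL} and the leading terms of \cite[Theorem 3.2]{TL}.

\subsection{Fluctuations at scales $o(t)$}

\begin{Corollary}\label{cor:fluct}
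Assume \eqref{eq:dom} and that $H_s\to Z$ in probability. Let $z(t)\to\infty$ with $z(t)=o(\sqrt t)$, and put $x(t):=\lambda\E[Z]+z(t)\sqrt{\lambda\E[Z^2]/t}$. Then
\begin{equation}\label{eq:fluct}
\P(S_t>tx(t))\sim\frac{\e^{-t\eta^*(x(t))}}{z(t)\sqrt{2\pi}}
\end{equation}
if and only if $\varphi_t(\theta_{x(t)})\to0$. In particular:\\
$(i)$ \eqref{eq:fluct} holds for all such $z(\cdot)$ if and only if $\varphi(\theta)>-\infty$ for some $\theta\in(0,a)$.\\
$(ii)$ $\P(S_t>tx(t))\sim\P(\mathrm N>z(t))$ for all such $z(\cdot)$ with $z(t)=o(t^{1/6})$ if and only if $\int_0^t\E[Z-H_s]\,\dd s=O(t^{1/3})$.
\end{Corollary}

These formulas were proved in \cite[Theorem 3.4]{TL} under \eqref{eq:Lq} and an additional lattice or density assumption.

\subsection{Some remarks}

\begin{Remark}
Assume \eqref{eq:dom}, $H_s\to Z$ in probability and $0<\theta_x<a$. If $\varphi(\theta_x)=-\infty$, Theorem \ref{thm:main} still gives the exact asymptotics. By \eqref{eq:leg}, its exponent is
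\[
\Lambda_t^*(tx)=t\eta^*(x)-\lambda\varphi_t(\theta_x)+(1+o(1))\frac{\lambda^2\varphi_t'(\theta_x)^2}{2t\eta''(\theta_x)}.
\]
Thus it is enough to replace $\varphi$ by $\varphi_t$ in Theorem \ref{thm:iff}$(i)$ when $\varphi_t'(\theta_x)=o(\sqrt t)$.
\end{Remark}

\begin{Remark}
The lattice/non-lattice alternative of \cite{TL} is not exhaustive. Let $H_s=1-(1+s)^{-\alpha}$ with $\alpha>0$. Then $Z=1$, but the shots are not integer-valued. If $\alpha\leq1/2$, then $d=0$ and the tail behaves as in the non-lattice case. If $\alpha>1/2$, then $d=1$ and the coefficient of $\zeta=2\pi$ in \eqref{eq:fourier} stays away from zero. The factor $\Gamma_t$ then oscillates and cannot be omitted.
\end{Remark}

\section{Application to Poisson cluster processes}\label{sec:cluster}

Let a cluster be a Galton--Watson tree with offspring mean in $(0,1)$, whose root is born at time $0$. The lags between the births of parents and children are i.i.d.\ copies of a non-negative variable $B$. The individuals carry i.i.d.\ positive weights. The tree, the lags and the weights are independent. Let $H_s$ be the total weight born up to time $s$, and let $Z:=H_\infty$.

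With unit weights, $S_t$ is the generalized linear Hawkes process of \cite{TL}, and $d=1$. The classical Hawkes process with kernel $h$ has Poisson offspring of mean $\|h\|_1$ and lag density $h/\|h\|_1$.

\begin{Proposition}\label{prop:GW}
Suppose $a>0$, and let $\theta<a$, $\theta\neq0$. Then $\varphi(\theta)$ is finite if and only if $\E[B]<\infty$.
\end{Proposition}

So the first-order formulas of \cite[Proposition 4.2]{TL}, proved there when $B$ has moments of every order, hold exactly when $\E[B]<\infty$. Theorem \ref{thm:main} gives the exact asymptotics for every law of $B$.

\section{Application to ruin probabilities}\label{sec:ruin}

Let $c>0$ and $\psi(u):=\P(\sup_{t>0}(S_t-ct)\geq u)$. We assume that
\begin{equation}\label{eq:ruinhyp}
H(\cdot,m)\text{ is non-negative and non-decreasing},\qquad \eta(w)=cw\ \text{ for some }w\in(0,a),
\end{equation}
where $Z:=H_\infty$ and $a$ is as in \eqref{eq:dom}. By strict convexity, $c>\lambda\E[Z]$ and $\mu:=\eta'(w)-c>0$.

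Set $H(s,\cdot):=0$ for $s<0$. Let $\Pi_\theta$ be a Poisson process on $\R\times\mathrm M$ with intensity $\lambda\e^{\theta H(s,m)}\dd s\,\P(M_1\in\dd m)$. For $r,\ell\geq0$ define
\begin{equation}\label{eq:W}
\Delta(r):=\sum_{(s,m)\in\Pi_\theta}\big(H(s+r,m)-H(s,m)\big),\qquad W(r):=\Delta(r)-cr,\qquad\oW_\ell:=\sup_{r\geq\ell}W(r).
\end{equation}
Taking $\theta=w$ and $\ell>0$, put
\begin{equation}\label{eq:K}
\K:=\frac1{w\ell}\,\E\big[\e^{w\oW_0}-\e^{w\oW_\ell}\big].
\end{equation}

\begin{Theorem}\label{thm:ruin}
Assume \eqref{eq:ruinhyp}. Then $\K$ does not depend on $\ell$, and $0<\K\leq c-\lambda\E[Z]$. Equality holds if every claim is settled in one payment, i.e., if $H_s\in\{0,Z\}$ for all $s$. As $u\to\infty$:\\
$(i)$ We have
\[
\psi(u)\sim\K\int_0^\infty\frac{\e^{-\Lambda_t^*(u+ct)}}{\sqrt{2\pi t\eta''(w)}}\,\dd t.
\]
$(ii)$ We have $\e^{wu}\psi(u)\to\mu^{-1}\K\,\e^{\lambda\varphi(w)}$. This limit is positive if and only if $\varphi(w)>-\infty$.\\
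$(iii)$ If $\E[\e^{wZ}-\e^{wH_s}]=o(s^{-1/2})$ as $s\to\infty$, then
\[
\psi(u)\sim\mu^{-1}\K\exp(-wu+\lambda\varphi_{t_u}(w)),
\]
where $t_u\sim u/\mu$ is the unique solution of $\Lambda_t'(w)=u+ct$.
\end{Theorem}

Part $(ii)$ closes the gap of order $\sqrt u$ in \cite[Proposition 5.1]{TL}.

\subsection{Example 1: Hawkes arrivals}

Take the weights of Section \ref{sec:cluster} to be the claim sizes, and assume \eqref{eq:ruinhyp}. By Proposition \ref{prop:GW}, $\e^{wu}\psi(u)$ has a positive limit if $\E[B]<\infty$, and tends to $0$ otherwise. For a Hawkes process the condition reads $\int_0^\infty sh(s)\,\dd s<\infty$. No Markov property is needed, in contrast with \cite{PPT}.

\subsection{Example 2: a delay with infinite mean}

Let $H_s=Z\mathbf 1\{s\geq L\}$, with $L$ independent of $Z$ and $\P(L>s)=\alpha/(\alpha+s)$. Then $\lambda\varphi_t(w)=-cw\alpha\log(1+t/\alpha)$, and part $(iii)$ gives
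\[
\psi(u)\sim\frac{c-\lambda\E[Z]}{\mu}\Big(\frac{u}{\alpha\mu}\Big)^{-cw\alpha}\e^{-wu}.
\]
So every negative power of $u$ occurs as a correction to the Cram\'er--Lundberg approximation.

\section{Proofs}\label{sec:proofs}

Weak convergence of finite measures is denoted by $\Rightarrow$. We use freely that a limit relation holds if every subsequence has a further subsequence along which it holds.

\subsection{Two lemmas on compound Poisson laws}

Let $t_n\to\infty$, and let $X_n$ be compound Poisson with jump measure $\rho_n$. Suppose that $\rho_n/t_n\Rightarrow\rho$, where $\rho$ is finite and $\rho(\R\setminus\{0\})>0$. Put
\[
q_n(\xi):=t_n^{-1}\int(1-\cos\xi v)\rho_n(\dd v),\qquad q(\xi):=\int(1-\cos\xi v)\rho(\dd v).
\]
Then $|\E[\e^{\im\xi X_n}]|=\e^{-t_nq_n(\xi)}$, and $q_n\to q$ locally uniformly. The zero set $\Xi$ of $q$ is a discrete subgroup of $\R$.

\begin{Lemma}\label{le:conc}
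We have $Q(X_n)=O(t_n^{-1/2})$. If $\int v^2\rho(\dd v)=\infty$, then $Q(X_n)=o(t_n^{-1/2})$.
\end{Lemma}

\noindent{\it Proof.} Choose $\delta\leq1$ with $\Xi\cap[-\delta,\delta]=\{0\}$, and let $0<\eps<\delta$. On $\eps\leq|\xi|\leq\delta$ the function $\e^{-t_nq_n}$ is exponentially small. For $|\xi|\leq\eps$ we have $t_nq_n(\xi)\geq\frac13\xi^2\int_{|v|<1/\eps}v^2\rho_n(\dd v)$. Esseen's inequality gives
\[
\limsup_n\sqrt{t_n}\,Q(X_n)\leq C\delta^{-1}\Big(\int_{|v|<1/\eps}v^2\rho(\dd v)\Big)^{-1/2}.
\]
Let $\eps\to0$. \hfill$\square$

\begin{Lemma}\label{le:llt}
Suppose in addition that $\rho_n(\dd v)=\e^{\theta_nv}\nu_{t_n}(\dd v)$, where $\theta_n\to\theta\in\R$ and $(\nu_t)$ is any increasing family of finite measures. Suppose also that
\[
\sigma_n^2:=\int v^2\rho_n(\dd v)\sim\varsigma^2t_n,\qquad\text{where }\varsigma^2:=\int v^2\rho(\dd v)<\infty.
\]
Define $G$ by \eqref{eq:G}. Then $G\subset\Xi$, so that $d$ is well defined. Let $y_n=\E[X_n]+o(\sqrt{t_n})$ and $Y_n:=X_n-y_n$.\\
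$(i)$ Let $V_n$ be independent of $X_n$ and converge in law to $V$, where $\E[\e^{\im\zeta V}]=0$ for all $\zeta\in G\setminus\{0\}$. Then $\sqrt{2\pi}\,\sigma_n\P(Y_n+V_n\in\cdot)$ converges vaguely to Lebesgue measure.\\
$(ii)$ If $d>0$, $\nu_\infty$ is carried by $d\Z$ and $y_n\in d\Z$, then $\sqrt{2\pi}\,\sigma_n\P(Y_n=0)\to d$.\\
$(iii)$ If $\theta>0$, then $\sqrt{2\pi}\,\sigma_n\theta_n\E[\e^{-\theta_nY_n};\,Y_n\geq0]-\E[k_{\theta_n}(Y_n)]\to0$.
\end{Lemma}

\noindent{\it Proof.} If $\zeta\in G$, then $\int_{|v|<K}(1-\cos\zeta v)\rho_n(\dd v)$ is bounded in $n$ for each $K$. Hence $q(\zeta)=0$, and $G\subset\Xi$. The convergence of second moments gives $q_n''\to q''$ locally uniformly, and
\begin{equation}\label{eq:ui}
\lim_{K\to\infty}\limsup_n\,\sigma_n^{-2}\int_{|v|>K}v^2\rho_n(\dd v)=0.
\end{equation}
So the characteristic function $\chi_n$ of $Y_n$ satisfies $\chi_n(s/\sigma_n)\to\e^{-s^2/2}$.

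\medskip
\noindent{\it Step 1: the contribution of a point $\zeta\in\Xi$.}
Since $q''(\zeta)=\varsigma^2$, there is an interval $I=[\zeta-\delta,\zeta+\delta]$ on which $q''>\varsigma^2/2$, and hence $q_n''\geq\varsigma^2/2$ for large $n$. The minimizer $\zeta_n$ of $q_n$ on $I$ tends to $\zeta$, and
\begin{equation}\label{eq:peak}
|\chi_n(\xi)|\leq|\chi_n(\zeta_n)|\exp(-\varsigma^2t_n(\xi-\zeta_n)^2/4),\qquad\xi\in I.
\end{equation}
We claim that, if continuous functions $h_n$ converge uniformly on $I$ to $h$, then
\begin{equation}\label{eq:claim}
\frac{\sigma_n}{\sqrt{2\pi}}\int_Ih_n(\xi)\chi_n(\xi)\,\dd\xi=\mathbf 1_G(\zeta)h(\zeta)\chi_n(\zeta)+o(1).
\end{equation}
If $\chi_n(\zeta_n)\to0$, both sides tend to $0$ by \eqref{eq:peak}. So we may assume that $2t_nq_n(\zeta_n)=\|e_{\zeta_n}\|_n^2$ is bounded, where $\|\cdot\|_n$ is the norm of $L^2(\rho_n)$.

Apply Fatou's lemma with respect to $\nu_T$ and let $T\to\infty$. This gives $\int|e_\zeta|^2\e^{\theta v}\nu_\infty(\dd v)<\infty$. Hence $\zeta\in G$, and $\|e_\zeta\mathbf 1_{[-K,K]}\|_n$ is bounded for every $K$. Since $|e_{\zeta_n-\zeta}|\leq|e_{\zeta_n}|+|e_\zeta|$, the norm $\|e_{\zeta_n-\zeta}\mathbf 1_{[-K,K]}\|_n$ is bounded too. For $K$ large, it is eventually at least a positive multiple of $|\zeta_n-\zeta|\sigma_n$. Thus $\zeta_n-\zeta=O(1/\sigma_n)$, and
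\[
\|e_\zeta\|_n\leq\|e_{\zeta_n}\|_n+|\zeta_n-\zeta|\sigma_n=O(1).
\]

Next we show that
\begin{equation}\label{eq:cross}
\sigma_n^{-1}\int|v|\,|e_\zeta(v)|\,\rho_n(\dd v)\to0.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:ui}, the range $|v|>K$ contributes little if $K$ is large. On $[-K,K]$, write $\nu_{t_n}=\nu_T+(\nu_{t_n}-\nu_T)$. The first part contributes $O(1/\sigma_n)$. The second contributes at most
\[
C_K\Big(\int_{[-K,K]}|e_\zeta|^2\,\dd(\nu_\infty-\nu_T)\Big)^{1/2},
\]
which is small for large $T$ because $\zeta\in G$. This proves \eqref{eq:cross}.

The identity $e_{\zeta+\xi}=e_\zeta+e_\xi+e_\zeta e_\xi$ gives
\[
\chi_n(\zeta+\xi)=\chi_n(\zeta)\chi_n(\xi)\exp\int e_\zeta e_\xi\,\dd\rho_n.
\]
By \eqref{eq:cross}, $\chi_n(\zeta+s/\sigma_n)-\chi_n(\zeta)\e^{-s^2/2}\to0$ for each $s$. Now \eqref{eq:claim} follows by dominated convergence, using \eqref{eq:peak} and $\zeta_n-\zeta=O(1/\sigma_n)$.

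\medskip
\noindent{\it Step 2: proof of $(i)$ and $(ii)$.}
We use a standard device, cf.\ \cite[Chapter 10]{Br}. The function
\[
g_0(v):=\frac{\sin^2v}{v^2}+\frac{\cos^2v}{(v-\pi/2)^2}
\]
lies between two positive multiples of $(1+v^2)^{-1}$. Let $g(v):=\e^{\im bv}g_0(v)$ with $b\in\R$. Its transform $\widehat g(\xi):=\int\e^{-\im\xi v}g(v)\,\dd v$ is continuous and compactly supported. On a compact set disjoint from $\Xi$, $\chi_n$ is exponentially small. So, whenever $V_n$ is independent of $X_n$ and converges in law to $V$, Fourier inversion and \eqref{eq:claim} give
\begin{equation}\label{eq:master}
\sqrt{2\pi}\,\sigma_n\E[g(Y_n+V_n)]=\sum_{\zeta\in G}\widehat g(\zeta)\chi_n(\zeta)\E[\e^{\im\zeta V}]+o(1).
\end{equation}
In case $(i)$ the sum equals $\int g(v)\,\dd v$. L\'evy's continuity theorem, applied to the measures multiplied by $g_0$, proves $(i)$.

Now take $V_n=0$ and put $\beta_n:=\sqrt{2\pi}\,\sigma_n\P(Y_n\in\cdot)$. If $d=0$, let $\beta$ be Lebesgue measure. If $d>0$, pass to a subsequence along which $Y_n$ modulo $d$ converges to a law $\omega$ on $\R/d\Z$, and define $\beta$ by
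\[
\int f\,\dd\beta:=d\int\sum_{j\in\Z}f(v+jd)\,\omega(\dd v).
\]
By Poisson summation, the right-hand side of \eqref{eq:master} tends to $\int g\,\dd\beta$. Therefore
\begin{equation}\label{eq:weak}
g_0\beta_n\Rightarrow g_0\beta.
\end{equation}
In case $(ii)$ we have $\omega=\delta_0$, and so $\beta_n(\{0\})=\beta_n((-d/2,d/2))\to d$.

\medskip
\noindent{\it Step 3: proof of $(iii)$.}
Put $f_\theta(v):=\theta\e^{-\theta v}\mathbf 1\{v\geq0\}$. Then $f_\theta/g_0$ is bounded, and $f_{\theta_n}/g_0\to f_\theta/g_0$ uniformly. If $d=0$, the claim follows from \eqref{eq:weak}. If $d>0$, then $k_\theta(v)=d\sum_jf_\theta(v+jd)$, and we distinguish two cases.

\smallskip
\emph{Case 1: $\nu_\infty([-K,K]\setminus d\Z)=\infty$ for some $K$.}
We show that $\omega$ has no atoms. Both terms in $(iii)$ then converge to $\int f_\theta\,\dd\beta$.

Fix $\eps\in(0,1/2)$. Since $2\pi/d\in G$, the set $A:=\{|v|\leq K:0<\mathrm{dist}(v,d\Z)<\eps d\}$ has infinite $\nu_\infty$-measure. So for every $N>0$ there is a probability measure $\alpha$ on $A$ with $\rho_n\geq N\alpha$ for all large $n$. Put $F_N(z):=\e^{-N(1-\cos2\pi z)}$. By Jensen's inequality, the Fourier coefficients of $\omega$ satisfy
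\[
|\widehat\omega(j)|\leq\int F_N(jv/d)\,\alpha(\dd v).
\]
For $v\in A$, the sequence $(jv/d)_{j\geq1}$ is equidistributed on a closed subgroup of $\R/\Z$ with more than $1/\eps$ elements. As $F_N$ is even and decreasing on $[0,1/2]$, its average over this subgroup is at most $\eps+\int_0^1F_N$. Every atom of $\omega$ therefore has mass at most
\[
\limsup_{J\to\infty}\frac1J\sum_{j=1}^J|\widehat\omega(j)|\leq\eps+\int_0^1F_N(z)\,\dd z.
\]
Let $N\to\infty$ and then $\eps\to0$.

\smallskip
\emph{Case 2: $\nu_\infty([-K,K]\setminus d\Z)<\infty$ for all $K$.}
Write $X_n=L_n+R_n$, where $L_n$ is the sum of the jumps in $d\Z$. The two summands are independent, and $\mathbb V\mathrm{ar}(R_n)=o(t_n)$ by \eqref{eq:ui}. The restrictions of the $\nu_t$ to $d\Z$ satisfy the hypotheses of the lemma with the same $\rho$ and $G$. So $(ii)$ applies to $L_n$.

The residue $\{Y_n\}$ is a function of $R_n$. For fixed $j\geq0$, the event $Y_n=\{Y_n\}+jd$ means that $L_n$ equals
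\[
y_n-R_n+\{Y_n\}+jd.
\]
This point lies in $d\Z$, and its distance from $\E[L_n]$ is $o(\sqrt{t_n})$ in probability. By $(ii)$,
\[
\sqrt{2\pi}\,\sigma_n\P(Y_n=\{Y_n\}+jd\mid R_n)\to d\quad\text{in probability}.
\]
By Lemma \ref{le:conc} these variables are bounded, uniformly in $n$ and $j$. Multiply by $f_{\theta_n}(\{Y_n\}+jd)$, sum over $j\geq0$ and take expectations. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to consider sequences $t_n\to\infty$ and $\theta_n\to\theta\in\Theta$. Let $\rho_n(\dd v):=\e^{\theta_nv}\nu_{t_n}(\dd v)$. For some $\eps>0$, the integrals $t_n^{-1}\int\e^{\eps|v|}\rho_n(\dd v)$ are bounded. So, along a subsequence, $\rho_n/t_n\Rightarrow\rho$ with convergence of all moments. By \eqref{eq:N}, $\rho(F)>0$. Thus Lemma \ref{le:llt} applies with $y_n=\Lambda_{t_n}'(\theta_n)=\E[X_n]$. Moreover $\theta_ny_n-\Lambda_{t_n}(\theta_n)=\Lambda_{t_n}^*(y_n)$.

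Part $(ii)$ follows from Lemma \ref{le:llt}$(ii)$ and the analogue of \eqref{eq:tilt} for $\P(S_t=y)$. If $\theta>0$, part $(i)$ follows from \eqref{eq:tilt} and Lemma \ref{le:llt}$(iii)$, because $\Gamma_t$ is bounded below.

Finally, let $0\leq\theta_n\to0$, so that $\Gamma_{t_n}(\theta_n,y_n)\to1$. The function $\e^{-\theta_nv}\mathbf 1\{v\geq0\}$ has total variation at most $2$. The Berry--Esseen bound gives
\[
\E[\e^{-\theta_nY_n};\,Y_n\geq0]=\mathcal M(\theta_n\sigma_n)+O(1/\sigma_n).
\]
Since $(1+z)\mathcal M(z)$ is bounded below on $[0,\infty)$, the relative error is $O(\theta_n+1/\sigma_n)=o(1)$. This last argument applies equally to $\P(S_t>y)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:iff} and Corollary \ref{cor:fluct}}

Define a measure on $(0,\infty)$ by
\[
\pi_{t,\theta}(\dd v):=\e^{\theta v}\Big(\int_0^t\P(H_s<v\leq Z)\,\dd s\Big)\dd v,
\]
and let $|\pi_{t,\theta}|$ be its mass. Suppose that $\eta''(\theta)<\infty$. By Fubini's theorem,
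\begin{equation}\label{eq:pi}
\varphi_t(\theta)=-\theta|\pi_{t,\theta}|,\qquad\varphi_t'(\theta)=-\int(1+\theta v)\,\pi_{t,\theta}(\dd v).
\end{equation}
By the Cauchy--Schwarz inequality, for every $K\geq0$,
\begin{equation}\label{eq:CS}
\int v\,\pi_{t,\theta}(\dd v)\leq K|\pi_{t,\theta}|+\Big(t\,|\pi_{t,\theta}|\int_K^\infty v^2\e^{\theta v}\P(Z\geq v)\,\dd v\Big)^{1/2}.
\end{equation}
The last integral is finite if $\theta\neq0$, and also if $\theta<a$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:iff}.}
Write $\theta=\theta_x\neq0$. Let $t_n\to\infty$, and let $X_n$ have jump measure $\rho_n(\dd v)=\e^{\theta v}\nu_{t_n}(\dd v)$. By \eqref{eq:tilt},
\begin{equation}\label{eq:fixedtilt}
\e^{t_n\eta^*(x)}\P(S_{t_n}\geq t_nx)=\e^{\lambda\varphi_{t_n}(\theta)}\,\E[\e^{-\theta(X_n-t_nx)};\,X_n\geq t_nx].
\end{equation}
Let $U$ be uniform on $[0,1]$ and independent of $M_1$. Then $|\varphi_t(\theta)|/t=\E|\e^{\theta Z}-\e^{\theta H_{Ut}}|$. So if $\varphi_{t_n}(\theta)=o(t_n)$, then $H_{Ut_n}\to Z$ in probability. By dominated convergence,
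\begin{equation}\label{eq:rho}
\rho_n/t_n\Rightarrow\rho(\dd v):=\lambda\e^{\theta v}\P(Z\in\dd v),
\end{equation}
with convergence of second moments if $\eta''(\theta)<\infty$.

Suppose that $x$ is regular. Then \eqref{eq:rho} holds along every sequence, and \eqref{eq:N} follows. The masses $|\pi_{t,\theta}|$ are bounded. Letting first $t$ and then $K$ tend to infinity in \eqref{eq:CS}, we get $\varphi_t'(\theta)=o(\sqrt t)$. Since $\E[X_n]=t_nx+\lambda\varphi_{t_n}'(\theta)$, Lemma \ref{le:llt} applies with $y_n=t_nx$. The statements on $d$ follow from $G\subset\Xi$ and from the fact that $2\pi\in G$ for integer-valued shots. Parts $(iii)$ and $(ii)$ of the lemma give parts $(i)$ and $(iii)$ of the theorem, respectively.

Suppose now that $x>\lambda\E[Z]$ is not regular. If $\limsup\varphi_{t_n}(\theta)/t_n<0$, then \eqref{eq:fixedtilt} is exponentially small. So we may assume \eqref{eq:rho}. The right-hand side of \eqref{eq:fixedtilt} is at most
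\[
C\,\e^{\lambda\varphi_{t_n}(\theta)}\sup_{z\geq t_nx}\P(z\leq X_n\leq z+1).
\]
If $\varphi(\theta)=-\infty$ or $\eta''(\theta)=\infty$, this is $o(t_n^{-1/2})$ by Lemma \ref{le:conc}.

The remaining case is $\eta'(\theta)<x$. Write $X_n=X_n'+X_n''$ with i.i.d.\ summands. The supremum above is at most $2\P(X_n'\geq t_nx/2)\,Q(X_n'')$. The variable $X_n'$ is stochastically smaller than a compound Poisson variable with jump measure $t_n\rho/2$, whose mean is $t_n\eta'(\theta)/2$. The law of large numbers and Lemma \ref{le:conc} again give $o(t_n^{-1/2})$. \hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{cor:fluct}.}
Put $\vartheta:=\theta_{x(t)}\sim z(t)/\sqrt{t\eta''(0)}$, and let $\theta$ solve $\Lambda_t'(\theta)=tx(t)$. Then $\theta\to0$, and
\[
0\leq\theta-\vartheta=(1+o(1))\frac{\lambda|\varphi_t'(\vartheta)|}{t\eta''(0)}.
\]
By Theorem \ref{thm:main} (with strict inequality, see its proof) and \eqref{eq:leg}, the ratio of the two sides of \eqref{eq:fluct} is
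\[
(1+o(1))\,\frac\vartheta\theta\;\e^{\lambda\varphi_t(\vartheta)}\exp\Big(-(1+o(1))\frac{\lambda^2\varphi_t'(\vartheta)^2}{2t\eta''(0)}\Big).
\]
Each of the last three factors is at most $1$, so $\varphi_t(\vartheta)\to0$ is necessary. Conversely, suppose that $\vartheta|\pi_{t,\vartheta}|\to0$. Since $\vartheta\sqrt t\to\infty$, relations \eqref{eq:pi} and \eqref{eq:CS} with $K=0$ give $\varphi_t'(\vartheta)=o(\sqrt t)$. All three factors then tend to $1$.

For $(i)$, note that $|\pi_{t,\vartheta}|$ increases with $\vartheta$. So $\varphi(\theta_0)>-\infty$ for some $\theta_0\in(0,a)$ implies $\varphi_t(\vartheta)=O(\vartheta)$. If instead $\varphi\equiv-\infty$ on $(0,a)$, then $\varphi_t(\vartheta)\leq-1$ when $\vartheta\to0$ slowly enough.

For $(ii)$, the condition $z(t)=o(t^{1/6})$ means $\vartheta=o(t^{-1/3})$. It implies $t\eta^*(x(t))=z(t)^2/2+o(1)$. Splitting $\pi_{t,\vartheta}$ at $v=1/\vartheta$ gives
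\[
|\pi_{t,0}|\leq|\pi_{t,\vartheta}|\leq\e\,|\pi_{t,0}|+o(1),\qquad\text{where }|\pi_{t,0}|=\int_0^t\E[Z-H_s]\,\dd s.
\]
Finally, $\vartheta|\pi_{t,0}|\to0$ for all such $\vartheta$ if and only if $|\pi_{t,0}|=O(t^{1/3})$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:GW}}

Let $N$ be the number of individuals and $A$ a generic weight. The identity $\E[\e^{\gamma Z}]=\E[(\E[\e^{\gamma A}])^N]$, for $0<\gamma<a$, shows that $N$ has all moments. The integral $\int_0^\infty(Z-H_s)\,\dd s$ is the weighted sum of the birth times. Given the tree and the weights, its mean is at most $ZN\E[B]$. Hence
\[
|\varphi(\theta)|\leq|\theta|\,\E[ZN\e^{\max\{\theta,0\}Z}]\,\E[B],
\]
and the first expectation is finite by H\"older's inequality.

Conversely, on $\{N\geq2\}$ let $A_1$ and $B_1$ be the weight and the lag of the first child of the root in the labelling of the tree. Then $H_s\leq Z-A_1$ for $s<B_1$, so
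\[
|\varphi(\theta)|\geq\E[B]\;\E\big[|\e^{\theta Z}-\e^{\theta(Z-A_1)}|;\,N\geq2\big].
\]
The last expectation is positive. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:ruin}}

Fix $\ell>0$ and $b\in(w,a)$. Denote the right-hand side of \eqref{eq:K} by $\K_\ell$, and put
\[
J_u(t):=\Lambda_t^*(u+ct),\qquad g_u(t):=\frac{\e^{-J_u(t)}}{\sqrt{2\pi t\eta''(w)}},\qquad
\delta_\gamma(s):=\lambda\E[\e^{\gamma Z}-\e^{\gamma H_s}].
\]
For $0<\gamma<a$, the function $\delta_\gamma$ decreases to $0$. The idea is to decompose according to the last time at which the level $u$ is exceeded. Near that time, the increments of $S_t-ct$ look like $W$.

\medskip
\noindent{\it Step 1: exponential moments.}
For $T\geq0$, let $\Delta_T(r)$ be the part of $\Delta(r)$ coming from the points with $s>T$. For $\theta,\gamma\in[0,b]$, under $\Pi_\theta$,
\begin{align}
\log\E[\e^{\gamma\Delta_T(r)}]&=\lambda\int_T^\infty\E\big[\e^{\theta H_s}(\e^{\gamma(H_{s+r}-H_s)}-1)\big]\dd s\nonumber\\
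&\leq\lambda\int_T^\infty\E[\e^{bH_{s+r}}-\e^{bH_s}]\,\dd s=\int_T^{T+r}\delta_b(s)\,\dd s.\label{eq:old}
\end{align}
The points with $s<0$ contribute $\Lambda_r(\gamma)\leq r\eta(\gamma)$. Therefore
\begin{equation}\label{eq:all}
\log\E[\e^{\gamma\Delta(r)}]\leq r\eta(\gamma)+\int_0^r\delta_b(s)\,\dd s.
\end{equation}
Put $\gamma_0:=w/2$, so that $\eta(\gamma_0)<c\gamma_0$. For integers $R\geq0$,
\begin{equation}\label{eq:far}
\e^{\gamma_0\oW_R}\leq\sum_{j\geq R}\e^{\gamma_0(\Delta(j+1)-cj)}.
\end{equation}
By \eqref{eq:all}, the mean of the right-hand side is at most a finite number $\epsilon_R$, independent of $\theta\in[0,b]$, with $\epsilon_R\to0$. In particular $\oW_0$ is integrable and $\oW_R\to-\infty$ a.s. Since $\oW_0\geq0$, we have $\K_\ell>0$ for large $\ell$. Moreover
\begin{equation}\label{eq:gap}
0\leq\oW_0-\oW_\ell\leq c\ell,\qquad\text{and}\qquad \oW_0\leq\Delta(\ell)\ \text{ on }\{\oW_0>\oW_\ell\}.
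\end{equation}
So $\K_\ell<\infty$ for every $\ell$.

\medskip
\noindent{\it Step 2: the last passage.}
Let $F_u(t):=\P(\sup_{r\geq t}(S_r-cr)\geq u)$ and $p_u(t):=F_u(t)-F_u(t+\ell)$. As $S_r$ is dominated by a compound Poisson process with mean $\lambda\E[Z]r<cr$, we have $F_u(t)\downarrow0$. Hence $\int_0^\infty p_u=\int_0^\ell F_u$. For $t\leq\ell$ we have $0\leq\psi(u)-F_u(t)\leq\P(S_\ell\geq u)$. Thus
\begin{equation}\label{eq:last}
\psi(u)=\frac1\ell\int_0^\infty p_u(t)\,\dd t+O(\e^{-bu}).
\end{equation}

\medskip
\noindent{\it Step 3: one block of time.}
Put $\tau:=d/c$ if $d>0$, and $\tau:=1$ otherwise. Averaging over a block of this length will remove the lattice effects. We claim that, if $u_n\to\infty$ and $t_n/u_n\to1/\mu$, then
\begin{equation}\label{eq:block}
\int_{t_n}^{t_n+\tau}p_{u_n}(t)\,\dd t=(\ell\K_\ell+o(1))\int_{t_n}^{t_n+\tau}g_{u_n}(t)\,\dd t.
\end{equation}

Let $y_n:=u_n+ct_n$ and $\sigma_n^2:=t_n\eta''(w)$. Since $y_n/t_n\to\eta'(w)$, the solution $\theta_n$ of $\Lambda_{t_n}'(\theta_n)=y_n$ tends to $w$. The same is true of the maximizer defining $J_{u_n}(t)$, uniformly in $t\in[t_n,t_n+\tau]$. The $t$-derivative of $\Lambda_t(\theta)-c\theta t$ tends to $\eta(w)-cw=0$ as $t\to\infty$ and $\theta\to w$. So, uniformly on the block,
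\begin{equation}\label{eq:flat}
J_{u_n}(t)=J_{u_n}(t_n)+o(1),\qquad\theta_n(u_n+ct)-\Lambda_t(\theta_n)=J_{u_n}(t_n)+o(1).
\end{equation}

For fixed $t$, the points $(t-T_j,M_j)$ form the restriction of $\Pi_0$ to $\{s\leq t\}$, and $S_{t+r}$ is the sum of $H(s+r,m)$ over them. Tilting by $\e^{\theta S_t}$ replaces $\Pi_0$ with $\Pi_\theta$. Accordingly, let $\Delta$ and $\Delta_T$ now be built from $\Pi_{\theta_n}$. Let $U$ be uniform on $[0,\tau]$ and independent of $\Pi_{\theta_n}$. Put
\[
Y_n:=\sum_{s\leq t_n+U}H(s,m)-y_n-cU,\qquad W_n(r):=\Delta(r)-\Delta_{t_n+U}(r)-cr,
\]
\[
E_n:=\Big\{Y_n+\sup_{r\geq0}W_n(r)\geq0>Y_n+\sup_{r\geq\ell}W_n(r)\Big\}.
\]
By \eqref{eq:flat}, the claim \eqref{eq:block} is equivalent to
\begin{equation}\label{eq:goal}
\sqrt{2\pi}\,\sigma_n\E[\e^{-\theta_nY_n};E_n]\to\ell\K_\ell.
\end{equation}

To prove \eqref{eq:goal} we first record two bounds. For every interval $I$ of length one and every $\gamma\in[0,b]$,
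\begin{equation}\label{eq:weighted}
\sigma_n\E[\e^{\gamma\Delta(r)};Y_n\in I]\leq C\,\E[\e^{\gamma\Delta(r)}],\qquad
\sigma_n\E[\Delta_T(r);Y_n\in I]\leq C\,\E[\Delta_T(r)].
\end{equation}
Indeed, $Y_n$ has the independent summand $X_n:=\sum_{s\leq t_n}H(s,m)$, and $\sigma_nQ(X_n)\leq C$ by Lemma \ref{le:conc}. Weighting by $\e^{\gamma\Delta(r)}$ increases the intensity of the Poisson process, that is, it superposes an independent Poisson process. So $Y_n$ still has an independent summand distributed as $X_n$. This gives the first bound. The second follows from Mecke's formula.

Fix integers $L\geq1$ and $R>\ell$, and reals $\eps,T>0$. We discard three events. All estimates below are for large $n$.

\smallskip
(a) \emph{The event $|Y_n|>L$.} By \eqref{eq:weighted} with $\gamma=0$, the range $Y_n>L$ contributes $O(\e^{-wL/2})$ to \eqref{eq:goal}. On $E_n$ we have $\Delta(\ell)\geq-Y_n$. By \eqref{eq:weighted} with $\gamma=b$, the range $-j-1\leq Y_n<-j$ contributes $O(\e^{-(b-\theta_n)j})$. So the total contribution tends to $0$ as $L\to\infty$, uniformly in $n$.

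\smallskip
(b) \emph{The event $|Y_n|\leq L$, $\sup_{r\geq R}W_n(r)\geq-L$.} We have $W_n(r)\leq\Delta(r)-cr$. By \eqref{eq:far}, \eqref{eq:weighted} and Markov's inequality, the contribution is at most $C_L\epsilon_R$.

\smallskip
(c) \emph{The event $|Y_n|\leq L$, $\Delta_T(R)>\eps$.} By \eqref{eq:old} and Jensen's inequality, $b\,\E[\Delta_T(R)]\leq R\delta_b(T)$. So by \eqref{eq:weighted} the contribution is at most $C_LR\delta_b(T)/\eps$.

\smallskip
Put $W^T(r):=\Delta(r)-\Delta_T(r)-cr$, $A_0:=\sup_{[0,R]}W^T$ and $A_\ell:=\sup_{[\ell,R]}W^T$. Outside the three events, $W^T\leq W_n\leq W^T+\eps$ on $[0,R]$, and the times $r\geq R$ do not affect $E_n$. Hence, outside these events,
\begin{equation}\label{eq:sandwich}
\{Y_n\in I_-\}\subset E_n\subset\{Y_n\in I_+\},
\end{equation}
where
\[
I_-:=[-A_0,-A_\ell-\eps)\cap[-L,L],\qquad I_+:=[-A_0-\eps,-A_\ell)\cap[-L,L].
\]

The intervals $I_\pm$ depend only on the points with $-R\leq s\leq T$. Condition on these points. Then
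\[
Y_n=X_n'-y_n+V_n+\text{constant},
\]
where $X_n'$ is the sum over $T<s\leq t_n$, and $V_n$ is the sum over $t_n<s\leq t_n+U$, minus $cU$. The variables $X_n'$ and $V_n$ are independent, and $\E[X_n']=y_n+O(1)$. The family $(\nu_t-\nu_T)_{t\geq T}$ has the same group $G$. So $X_n'$ satisfies the hypotheses of Lemma \ref{le:llt}, with $\rho(\dd v)=\lambda\e^{wv}\P(Z\in\dd v)$.

Further, $V_n$ converges in law to $V=V'-cU$, where, given $U$, the variable $V'$ is compound Poisson with jump measure $U\rho$. If $d>0$, then $V'\in d\Z$ because $G\subset\Xi$, while $cU$ is uniform on $[0,d]$. Thus $\E[\e^{\im\zeta V}]=0$ for all $\zeta\in G\setminus\{0\}$.

By Lemma \ref{le:llt}$(i)$, for each configuration of the conditioning points, the conditional expectation of $\sqrt{2\pi}\,\sigma_n\e^{-\theta_nY_n}\mathbf 1\{Y_n\in I_\pm\}$ tends to $\int_{I_\pm}\e^{-wv}\dd v$. By Lemma \ref{le:conc} it is uniformly bounded. The law of the conditioning points converges in total variation to their law under $\Pi_w$, because the intensities converge in $L^1$. Therefore
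\[
\sqrt{2\pi}\,\sigma_n\E[\e^{-\theta_nY_n};Y_n\in I_\pm]\to\E\int_{I_\pm}\e^{-wv}\,\dd v,
\]
where the right-hand side is computed under $\Pi_w$.

Now let $T\to\infty$, $\eps\to0$, $R\to\infty$ and $L\to\infty$, in this order. The contributions (a)--(c) vanish. By bounded and then monotone convergence, both limits tend to
\[
\E\int_{-\oW_0}^{-\oW_\ell}\e^{-wv}\,\dd v=\ell\K_\ell.
\]
By \eqref{eq:sandwich}, this proves \eqref{eq:goal}.

\medskip
\noindent{\it Step 4: proof of $(i)$.}
Let $\kappa(\gamma):=\eta(\gamma)-c\gamma$, so that $\kappa(w\pm h)=\pm\mu h+O(h^2)$. Since $p_u(t)\leq\P(S_{t+\ell}\geq u+ct)$, for $\gamma\in(0,b]$ we have
\[
p_u(t)\leq C\e^{-\gamma u+t\kappa(\gamma)},\qquad\e^{-J_u(t)}\leq\e^{-\gamma u+t\kappa(\gamma)}.
\]
Given $\eps>0$, take $h>0$ small. Use $\gamma=w+h$ for $t\leq(1-\eps)u/\mu$, and $\gamma=w-h$ for $t\geq(1+\eps)u/\mu$. For some $\eps_1>0$ we obtain
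\begin{equation}\label{eq:outside}
\int_{|\mu t/u-1|\geq\eps}(p_u(t)+g_u(t))\,\dd t=O(\e^{-(w+\eps_1)u}).
\end{equation}
On the other hand $J_u(u/\mu)=wu+o(u)$. So by \eqref{eq:flat}, $\int_0^\infty g_u\geq\e^{-wu+o(u)}$.

Relation \eqref{eq:block} holds along arbitrary sequences. Its error term is therefore uniformly small over all blocks that meet $\{|\mu t/u-1|\leq\eps\}$, if $\eps$ is small and $u$ is large. Summing over these blocks and using \eqref{eq:last} and \eqref{eq:outside}, we get
\[
\psi(u)\Big/\int_0^\infty g_u(t)\,\dd t\to\K_\ell.
\]
The left-hand side does not involve $\ell$. Hence $\K_\ell=\K$ is constant, and it is positive by Step 1.

\medskip
\noindent{\it Step 5: proof of $(ii)$ and $(iii)$.}
The function $t\mapsto\Lambda_t'(w)-ct$ is convex, vanishes at $0$, and has slope tending to $\mu$. So $t_u$ is well defined and $t_u\sim u/\mu$. By \eqref{eq:leg} with $\vartheta_t=w$,
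\[
J_u(t)=wu-\lambda\varphi_t(w)+(1+o(1))\frac{\mu^2(t-t_u)^2}{2t_u\eta''(w)}\qquad\text{as }u\to\infty,\ t/t_u\to1.
\]
By \eqref{eq:outside} we may restrict the integral of $g_u$ to $|t/t_u-1|\leq\eps$. Here $\eps<1/2$ is so small that the factor $1+o(1)$ above is at least $1/2$ for large $u$. Substitute $t=t_u+z\sqrt{t_u}$. Then
\[
\lambda|\varphi_t(w)-\varphi_{t_u}(w)|\leq|z|\sqrt{t_u}\,\delta_w(t_u/2).
\]
If $\delta_w(s)=o(s^{-1/2})$, dominated convergence gives $\int_0^\infty g_u\sim\mu^{-1}\exp(-wu+\lambda\varphi_{t_u}(w))$. This is $(iii)$.

If $\varphi(w)>-\infty$, then $\delta_w$ is monotone and integrable, so $\delta_w(s)=o(1/s)$ and $(ii)$ follows from $(iii)$. If $\varphi(w)=-\infty$, the same substitution gives
\[
\e^{wu}\int_0^\infty g_u(t)\,\dd t\leq C\e^{\lambda\varphi_{t_u/2}(w)}+o(1)\to0.
\]

\medskip
\noindent{\it Step 6: the bound on $\K$.}
By \eqref{eq:gap}, the mean value theorem and \eqref{eq:all},
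\[
\big|\K-\ell^{-1}\E[\oW_0-\oW_\ell]\big|\leq c\,\E[\e^{w\Delta(\ell)}-\e^{-wc\ell}]\to0\qquad\text{as }\ell\to0.
\]
The variable
\[
\oW_0-\oW_\ell=\sup_{r\leq\ell}\,\inf_{r'\geq\ell}\,(W(r)-W(r'))^+
\]
does not increase when points are added. The process $\Pi_w$ is obtained from $\Pi_0$ by adding independent points with intensity $\lambda(\e^{wH(s,m)}-1)\,\dd s\,\P(M_1\in\dd m)$. Under $\Pi_0$ the process $W$ has stationary increments, so $\oW_\ell-W(\ell)$ is distributed as $\oW_0$. Thus, under $\Pi_0$,
\[
\E[\oW_0-\oW_\ell]=-\E[W(\ell)]=(c-\lambda\E[Z])\ell.
\]
It follows that $\K\leq c-\lambda\E[Z]$. If claims are settled in one payment, the added points are already fully paid and do not change $W$, so equality holds. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BR} R.R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.
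\bibitem{Br} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.
\bibitem{B} P. Br\'emaud. An insensitivity property of Lundberg's estimate for delayed claims. \emph{J. Appl. Probab.} 37 (2000), 914--917.
\bibitem{CS} N.R. Chaganty and J. Sethuraman. Strong large deviation and local limit theorems. \emph{Ann. Probab.} 21 (1993), 1671--1690.
\bibitem{DZ} A. Dassios and H. Zhao. A risk model with delayed claims. \emph{J. Appl. Probab.} 50 (2013), 686--702.
\bibitem{DEH} K. D\c{e}bicki, S. Engelke and E. Hashorva. Generalized Pickands constants and stationary max-stable processes. arXiv:1602.01613.
\bibitem{D} D. Dolgopyat. A local limit theorem for sums of independent random vectors. \emph{Electron. J. Probab.} 21 (2016), no. 39.
\bibitem{DS} D. Dolgopyat and O. Sarig. \emph{Local Limit Theorems for Inhomogeneous Markov Chains}. arXiv:2109.05560.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
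\bibitem{GZ} F. Gao and L. Zhu. Precise deviations for Hawkes processes. \emph{Bernoulli} 27 (2021), 221--248.
\bibitem{KM} C. Kl\"uppelberg and T. Mikosch. Explosive Poisson shot noise processes with applications to risk reserves. \emph{Bernoulli} 1 (1995), 125--147.
\bibitem{La} J.A. Lane. The Berry--Esseen bound for the Poisson shot-noise. \emph{Adv. Appl. Probab.} 19 (1987), 512--514.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{PPT} Z. Palmowski, S. Pojer and S. Thonhauser. Exact asymptotics of ruin probabilities with linear Hawkes arrivals. arXiv:2304.03075.
\bibitem{P} V.V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{TL} G.L. Torrisi and E. Leonardi. Asymptotic analysis of Poisson shot noise processes, and applications. arXiv:2108.02048.
\end{thebibliography}

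\end{document}
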